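\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Prescribed maximal isotropy orders]
{Isospectral orbifolds with prescribed maximal isotropy orders}
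\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any integers $m_1,\dots,m_r\ge2$ we construct compact connected flat
orbifolds which are mutually isospectral on functions and whose maximal
isotropy orders are $m_1,\dots,m_r$. This is optimal for flat orbifolds, where
the order~$1$ is known to be audible. For strong isospectrality there is
exactly one restriction: in every dimension $d\ge2$, given families of finite
subgroups of $O(d)$ are the isotropy families of strongly isospectral orbifolds
if and only if they contain the same cyclic groups. We also give Sunada
isospectral flat orbifolds and Sunada isospectral spherical orbifolds with
different maximal isotropy orders, which answers two questions of Rossetti,
Schueth, and Weilandt.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
The subject of this paper is what the spectrum of a compact Riemannian orbifold
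says about its isotropy groups. Every orbifold that we construct has the form
$\O=\Gamma\backslash M$, where $M$ is a closed connected Riemannian manifold and
$\Gamma$ is a finite group of isometries. The isotropy groups of~$\O$ are then
the stabilizers in~$\Gamma$ of the points of~$M$, and the largest of their orders
is the \emph{maximal isotropy order} of~$\O$. It equals~$1$ precisely if $\O$ has
no singular points. The spectrum of~$\O$ is that of the Laplace operator on
$\Gamma$-invariant functions on~$M$, and orbifolds with the same spectrum are
called \emph{isospectral}. We call orbifolds of dimension~$d$ \emph{strongly
isospectral} if, for every representation of $O(d)$, the connection Laplacians
$\nabla^*\nabla$ on the associated bundles are isospectral. Throughout,
orbifolds are compact and connected unless we say otherwise.

How much can the isotropy groups of isospectral orbifolds differ? Some
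restrictions are known. A singular flat orbifold is never isospectral to a flat
manifold~\cite{GR}; see \cite{DGGW}, \cite{GGK} for other situations in which
singularities can be heard. The spectrum of an orientable hyperbolic
$2$-orbifold determines its cone points~\cite{DS}, and under a lower Ricci
curvature bound the spectrum allows only finitely many isotropy
groups~\cite{St}. In the opposite direction, N.~Shams, E.~Stanhope, and
D.~Webb~\cite{SSW} found isospectral orbifolds whose largest isotropy groups have
equal order without being isomorphic. J.P.~Rossetti, D.~Schueth, and
M.~Weilandt~\cite{RSW} then proved that the maximal isotropy order itself is
inaudible. Their explicit pairs, which include Sunada isospectral quotients of
homogeneous spaces and a pair of flat $3$-orbifolds, have maximal isotropy orders
$4$ and~$2$; products of these give larger families. P.G.~Doyle and
Rossetti~\cite{DR} exhibited strongly isospectral hyperbolic $2$-orbifolds with
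maximal isotropy orders $6$ and~$12$. In each of these examples the same primes
divide the isotropy orders on both sides. Different primes do occur in~\cite{DR}
for \emph{disconnected} flat $2$-orbifolds.

Here we determine exactly which maximal isotropy orders can occur together, both
for isospectral flat orbifolds and for arbitrary strongly isospectral orbifolds.
In the first case the answer is that \emph{any finite list of integers $\ge2$
occurs}. Thus the spectrum of a flat orbifold reveals whether there are singular
points, but it does not reveal a single prime divisor of an isotropy order.

The paper is organized as follows.

Section~\ref{sec:sunada} treats strong isospectrality. We show that it forces the
isotropy groups to have the same cyclic subgroups, and that Sunada's method
realizes everything compatible with this condition, in each dimension $d\ge2$
(Theorem~\ref{thm:strong}, Corollary~\ref{cor:strong}). We then turn to two
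questions left open in~\cite{RSW}: whether different maximal isotropy orders are
possible for flat orbifolds isospectral on $k$-forms for all~$k$, and for
spherical orbifolds given by almost conjugate groups. Both have a positive answer
(Theorem~\ref{thm:flatsunada}, Examples~\ref{ex:flat} and~\ref{ex:sphere}).

Section~\ref{sec:flat} contains the main result, Theorem~\ref{thm:main}, on flat
orbifolds. By Section~\ref{sec:sunada}, it cannot be obtained from almost
conjugate groups. We first construct isospectral flat orbifolds each of which has
only one nontrivial isotropy group~$\Z_p$, with a different prime~$p$ for each
(Proposition~\ref{prop:primes}). Then we take products and cut the isotropy
groups down to the desired size.

\section{Sunada isospectral orbifolds}
\label{sec:sunada}

\noindent
Finite subgroups $\Gamma_1,\Gamma_2$ of a group~$G$ are \emph{almost conjugate} if
there is a bijection $\Gamma_1\to\Gamma_2$ sending each element to one of its
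conjugates in~$G$. We use Sunada's theorem in the following form; see
\cite[Theorem~2.2 and Remark~2.3]{RSW}.

\begin{theorem}[\cite{Su}, \cite{Be}]
\label{thm:sunada}
Let $G$ act by isometries on a closed Riemannian manifold~$M$, and let
$\Gamma_1,\Gamma_2$ be almost conjugate finite subgroups of~$G$. Then
$\Gamma_1\backslash M$ and $\Gamma_2\backslash M$ are strongly isospectral, and
isospectral on $k$-forms for all~$k$.
\end{theorem}

Indeed, for any natural elliptic operator, the dimension of the
$\Gamma_i$-invariant part of an eigenspace is the average over~$\Gamma_i$ of a
character of~$G$. Orbifolds obtained in this way are called \emph{Sunada
isospectral}.

\begin{definition}
A \emph{family} in $O(d)$ is a nonempty finite union of conjugacy classes of
finite subgroups which is closed under passing to subgroups. Each isotropy group
of a $d$-dimensional orbifold~$\O$ acts on the tangent space at its fixed point,
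and thus defines a conjugacy class of subgroups of $O(d)$. The family generated by
these groups is the \emph{isotropy family} $\I(\O)$.
\end{definition}

\begin{theorem}
\label{thm:strong}
Let $d\ge2$, and let $\I_1,\dots,\I_r$ be families in $O(d)$. The following are
equivalent:
\begin{itemize}
\item[(i)] The families $\I_i$ contain the same cyclic groups.
\item[(ii)] There are Sunada isospectral orbifolds $\O_i$ with $\I(\O_i)=\I_i$.
\item[(iii)] There are strongly isospectral orbifolds $\O_i$ with $\I(\O_i)=\I_i$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For each~$i$ choose representatives $H$ of the conjugacy
classes in~$\I_i$, and let $F$ be the direct product of these groups over all
pairs $(i,H)$. Burnside's table of marks $\#(F/K')^K$, indexed by the conjugacy
classes of subgroups of~$F$, is triangular with nonzero diagonal. Hence some
multiple of any integer function on these classes has the form
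$K\mapsto\#X^K-\#Y^K$ with finite $F$-sets $X,Y$. In particular we can choose
$X,Y$ such that $\#X^K=\#Y^K$ if and only if $K$ is cyclic. Let $X_i$ be the
disjoint union of $i$ copies of~$X$ and $r-i$ copies of~$Y$. These sets have the
same size~$n$ and define homomorphisms $\varphi_i:F\to S_n$. For each $f\in F$ the
permutations $\varphi_i(f)$ have the same cycle type, because their powers have
equally many fixed points. Therefore the graphs
$$
\Gamma_i:=\{(\varphi_i(f),f)\mid f\in F\}\subset G:=S_n\times F
$$
are almost conjugate in~$G$. On the other hand, if $K\subset F$ is not cyclic and
$i\ne j$, then $\#X_i^K\ne\#X_j^K$, so $\varphi_i|_K$ and $\varphi_j|_K$ are not
conjugate in~$S_n$.

Let $M_0$ be a closed connected $d$-manifold with a free $G$-action, for instance
a regular covering of a connected sum of copies of $S^1\times S^{d-1}$. For each
pair $(i,H)$, let $\tilde H\subset\Gamma_i$ be the graph of $\varphi_i|_H$. It acts
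through~$H$ on the sphere $S^d\subset\R^d\oplus\R$. Attach the $G$-manifold
$G\times_{\tilde H}S^d$ to~$M_0$ by an equivariant connected sum along a free
orbit. The result is a closed connected manifold~$M$ with an effective
$G$-action. Choose an invariant metric on it. Then the orbifolds
$\O_j:=\Gamma_j\backslash M$ are Sunada isospectral.

The north pole of the sphere belonging to $(j,H)$ shows that $H\in\I(\O_j)$.
Conversely, a point with nontrivial stabilizer in~$\Gamma_j$ lies in a sphere
belonging to some pair $(i,H)$. This stabilizer is conjugate in~$G$ to the graph
of $\varphi_i|_K$ for some $K\subset H$, and it acts on the tangent space like
$K\subset O(d)$. Since it lies in~$\Gamma_j$, the homomorphisms $\varphi_i|_K$ and
$\varphi_j|_K$ are conjugate. So $i=j$ or $K$ is cyclic, and in either case
$K\in\I_j$.

(ii)$\Rightarrow$(iii) is Theorem~\ref{thm:sunada}.

(iii)$\Rightarrow$(i). The orthonormal frame bundle $P$ of an orbifold~$\O$ is a
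closed manifold on which $O(d)$ acts, and $g\in O(d)$ has a fixed point in~$P$ if
and only if $\langle g\rangle\in\I(\O)$. Give $P$ the metric defined by the
Levi-Civita connection and a fixed biinvariant metric on $O(d)$. Its Laplacian is
the sum of the horizontal Laplacian and the Casimir operator (compare~\cite{BB}).
Decomposing $L^2(P)$ under $O(d)$ gives
$$
\tr(g\,e^{-t\Delta_P})=\sum_\tau\overline{\chi_\tau(g)}\,e^{-tc_\tau}
\tr(e^{-t\Delta_\tau}).
$$
Here $\tau$ runs through the irreducible representations, with characters
$\chi_\tau$ and Casimir eigenvalues $c_\tau$, and $\Delta_\tau$ is the connection
Laplacian on the associated bundle. So this trace is the same for strongly
isospectral orbifolds. As $t\to0$ it tends to zero if $g$ has no fixed point.
Otherwise it is asymptotic to $ct^{-s/2}$, where $c>0$ and $s$ is the dimension of
the fixed point set~\cite{Do}.
\end{proof}

\begin{corollary}
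\label{cor:strong}
\begin{itemize}
\item[(i)] Let $G_1,\dots,G_r$ be finite groups. There are strongly isospectral
orbifolds $\O_i$ such that $G_i$ is an isotropy group of~$\O_i$ into which all the
others embed, if and only if the $G_i$ have the same set of element orders.
\item[(ii)] Positive integers $m_1,\dots,m_r$ are the maximal isotropy orders of
strongly isospectral orbifolds if and only if each $m_i$ is the order of a group
all of whose elements have order at most $\min_jm_j$.
\end{itemize}
\end{corollary}

\begin{proof}
Both conditions are necessary by Theorem~\ref{thm:strong}. For the converse, let
$G_i$ be the given groups, and let $d\ge2$ be a common multiple of their orders.
Embed each $G_i$ in $O(d)$ by a multiple of its regular representation, so that
elements of equal order become conjugate. Apply Theorem~\ref{thm:strong} to the
families $\I_i$ generated by $G_i$ and the cyclic subgroups of all the~$G_j$.
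\end{proof}

For example, the pairs $(2^a,2)$, $(4,3)$ and $(60,5)$ occur for strongly
isospectral orbifolds, while $(3,2)$ and $(15,7)$ do not. Comparing the rotation
group $\Z_n\times\Z_n\subset O(4)$ with the family of its cyclic subgroups, one sees
that the ratio of maximal isotropy orders is unbounded already in dimension four.

We now look for flat examples. By an \emph{$F$-torus} we mean a flat torus with
an isometric action of the finite group~$F$. It is \emph{linear} if $F$ fixes the
origin. Dropping the translational parts turns any $F$-torus $T$ into a linear
one,~$T^0$. If $f\in F$ has a fixed point in~$T$, then its actions on $T$ and~$T^0$
are conjugate by a translation. The next lemma is a variant of the classical
realization of finite groups as holonomy groups of flat manifolds~\cite{AK}.

\begin{lemma}
\label{lem:torus}
Let $\F$ be a nonempty set of subgroups of a finite group~$F$. There is an
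$F$-torus in which a subgroup $H$ has a fixed point if and only if each Sylow
subgroup of~$H$ is conjugate to a subgroup of a member of~$\F$.
\end{lemma}

\begin{proof}
Let $X:=\bigsqcup_{K\in\F}F/K$ and $E:=X\times X$. Define the equivariant map
$\partial:\R^E\to\R^X$ by $\partial(e_{(x,y)})=e_x-e_y$. It maps $\Z^E$ onto the
integer vectors with coordinate sum zero. Let $u\in\R^X$ be the constant vector
with coordinate sum~$1$, and put
$$
T:=\{v\in\R^E\mid u+\partial v\in\Z^X\}/\Z^E.
$$
This is an $F$-invariant coset of the subtorus
$\ker\partial/(\ker\partial\cap\Z^E)$ of $\R^E/\Z^E$. Since $H$ permutes the
coordinates, an $H$-fixed point of~$T$ is represented by an $H$-invariant
vector~$v$. Then $u+\partial v$ is an $H$-invariant integer vector with coordinate
sum~$1$. Conversely, by averaging over~$H$, any such vector equals $u+\partial v$
for an invariant~$v$. Such a vector exists if and only if the lengths of the
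$H$-orbits in~$X$ have greatest common divisor~$1$. This means that each Sylow
subgroup of~$H$ fixes a point of~$X$.
\end{proof}

\begin{theorem}
\label{thm:flatsunada}
Let $G_1,\dots,G_r$ be finite groups with the same set of element orders, or just
the same prime power element orders. Then there are Sunada isospectral flat
orbifolds $\O_i$ such that $G_i$ is an isotropy group of~$\O_i$ and every isotropy
order of~$\O_i$ divides $\#G_i$. In particular, any integers with the same prime
divisors are the maximal isotropy orders of Sunada isospectral flat orbifolds.
\end{theorem}

\begin{proof}
Let $F:=G_1\times\dots\times G_r$. Apply Lemma~\ref{lem:torus} to
$\{G_1,\dots,G_r\}$ to obtain~$T_0$. For $i\ge1$, apply it to the set consisting of
$G_i$ and all cyclic subgroups of~$F$ to obtain~$T_i$. Let $F$ act on
$$
M:=\R^F/\Z^F\times T_0\times T_1\times\dots\times T_r
$$
as follows: by permutations on the first factor, by the given actions on $T_0$
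and~$T_i$, and by the linear parts on the remaining factors. Call the resulting
group of isometries $\Gamma_i\cong F$. Every $f\in F$ has a fixed point in each
of $T_1,\dots,T_r$, so its images in the groups $\Gamma_i$ are conjugate by
translations. Thus the $\Gamma_i$ are almost conjugate.

A subgroup $H\subset\Gamma_i$ has a fixed point if and only if each of its Sylow
subgroups lies in~$G_i$ or is a cyclic subgroup of some~$G_j$. In that case $\#H$
divides $\#G_i$. Since $G_i$ itself has a fixed point, it is a stabilizer. For the
last statement, let the $G_i$ be products of groups of prime order.
\end{proof}

This answers the first question in \cite[Remark~3.8]{RSW}. There are examples
even in dimension three.

\begin{example}
\label{ex:flat}
Let $\Lambda:=\Z^3+\Z(\frac12,\frac12,\frac12)$. The half turns sending $x$ to
$$
(x_1,-x_2,\tfrac12-x_3),\qquad(\tfrac12-x_1,x_2,-x_3),\qquad(-x_1,\tfrac12-x_2,x_3)
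$$
form, together with the identity, a group $\Gamma_1\cong\Z_2\times\Z_2$ of isometries
of $\R^3/\Lambda$. Let $\Gamma_2$ consist of their linear parts. (These are the
space groups $I2_12_12_1$ and $I222$.) Each half turn has a fixed point, so
$\Gamma_1$ and $\Gamma_2$ are almost conjugate. A fixed point in $\R^3/\Lambda$ of
the second half turn satisfies $2x_1\in\frac12+\Z$, and one of the third satisfies
$2x_1\in\Z$. Hence the maximal isotropy orders are $2$ and~$4$.

The cyclic permutation of the coordinates normalizes both groups. Adjoining it
gives two copies of~$A_4$ in which again every element has a fixed point. The
quotients are Sunada isospectral, with maximal isotropy orders $3$ and~$12$.
\end{example}

The next example answers the question in \cite[Remark~2.10(ii)]{RSW}.

\begin{example}
\label{ex:sphere}
Let $n\ge1$ and $V:=\Z_2^{2n}$. Let $\Gamma_1\subset U(4^n)$ be generated by the
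scalar~$i$ and the regular representation of~$V$. Let $\Gamma_2\subset U(4^n)$ be the
Pauli group, generated by $i$ and the $n$-fold tensor products of Pauli matrices,
acting on the sum of $2^n$ copies of $(\C^2)^{\otimes n}$. Both groups consist of
elements $i^a\sigma_v$ with $a\in\Z_4$ and $v\in V$, where $\sigma_0=1$ and
$\sigma_v$ is a traceless involution for $v\ne0$. So they are almost conjugate in
$U(4^n)\subset SO(2\cdot4^n)$.

A subgroup fixing a unit vector contains no nontrivial scalar. It therefore
injects into~$V$ and is abelian. In $\Gamma_1$, the subgroup $V$ fixes a unit
vector. In $\Gamma_2$, the commutator induces a nondegenerate symplectic form
on~$V$, so a stabilizer has order at most~$2^n$; the tensor products of diagonal
Pauli matrices attain this bound. Thus the two quotients of $S^{2\cdot4^n-1}$ are
Sunada isospectral and have maximal isotropy orders $4^n$ and~$2^n$. The smallest
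case is that of~$S^7$.
\end{example}

\section{Isospectral flat orbifolds}
\label{sec:flat}

\noindent
For the spectrum on functions, the restriction found in
Corollary~\ref{cor:strong} disappears for singular orbifolds, even for flat ones.

\begin{theorem}
\label{thm:main}
Let $m_1,\dots,m_r$ be positive integers. There are mutually isospectral compact
connected flat orbifolds $\O_1,\dots,\O_r$ with maximal isotropy orders
$m_1,\dots,m_r$ if and only if either all $m_i=1$ or all $m_i\ge2$. The orbifolds
can be chosen such that every isotropy order of~$\O_i$ divides~$m_i$.
\end{theorem}

We begin with the trace formula for flat orbifolds; compare \cite{MR} and
\cite[Theorem~3.1]{RSW}.

\begin{notrems}
\label{not:traces}
(i) For a lattice $L$ in a euclidean space~$V$, let $T_L:=V/L^*$ and
$\theta(L)(t):=\sum_{v\in L}e^{-4\pi^2\|v\|^2t}$. The \emph{trace} of an isometry
$\gamma:x\mapsto Bx+b$ of $T=T_L$ is the function
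$$
\theta_\gamma(T)(t):=\tr(\gamma^*e^{-t\Delta})
=\sum_{v\in L,\;Bv=v}e^{2\pi i\langle v,b\rangle}e^{-4\pi^2\|v\|^2t}.
$$
Traces are multiplicative under products of tori. If $T$ is an $F$-torus, the
heat trace of $F\backslash T$, which determines the spectrum, is
$(\#F)\inv\sum_{\gamma\in F}\theta_\gamma(T)$. If $\gamma$ has a fixed point, then
$\theta_\gamma(T)=\theta(L^B)\ge1$, where $L^B$ is the fixed lattice of~$B$.
Otherwise $\theta_\gamma(T)\to0$ as $t\to0$.

(ii) Let $C\subset F$ be a subgroup and $S$ a $C$-torus. The induced $F$-torus
$\Ind_C^FS$ is a product of copies of~$S$, indexed by $F/C$. An element $\gamma$
permutes the factors. If the $\gamma$-cycle of $xC$ has length~$k$, put
$c:=x\inv\gamma^kx\in C$. This cycle contributes the factor $\theta_c(S)(kt)$ to the
trace of~$\gamma$. Moreover, $\gamma$ has a fixed point if and only if each of
these elements~$c$ has one in~$S$.

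(iii) Fix a set $\Pi$ of $k\ge2$ primes. Let $N$ be their product and $\zeta$ a
primitive $N$-th root of unity. Write $\mu_N=\prod_{\ell\in\Pi}\mu_\ell$ for the
groups of roots of unity. A \emph{$\zeta$-lattice} is a lattice which is a
$\Z[\zeta]$-module on which $\zeta$ acts isometrically. An example is the ring of
integers of a cyclotomic field containing~$\zeta$, with the form
$\operatorname{Tr}(v\bar w)$. Orthogonal sums and rescalings of $\zeta$-lattices
are $\zeta$-lattices. For a $\zeta$-lattice $L$ and a character $\chi:F\to\mu_N$,
let $T_L(\chi)$ be the linear $F$-torus on which $\gamma$ acts by the scalar
$\chi(\gamma)$. Its trace is $\theta(L)$ if $\chi(\gamma)=1$, and $1$ otherwise.
\end{notrems}

The following identity links translations with sublattices.

\begin{lemma}
\label{lem:lattice}
Let $\ell\in\Pi$, and let $R>1$ be a power of~$\ell$ with $R\equiv1\pmod{N/\ell}$.
There are a $\zeta$-lattice~$K$, a group of translations of~$T_K$ of order~$\ell$,
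and a function~$h$, with the following properties. Each nontrivial element of this
group has trace $h\,\theta(K)$. For each $s\ge1$ there are $\zeta$-lattices
$L'\subset L$ with
$$
\frac{\theta(L')}{\theta(L)}=\frac{1+(R-1)h^s}R.
$$
\end{lemma}

\begin{proof}
Let $K:=\Z[\xi]$, where $\xi$ is a root of unity of order $\ell(R-1)$, a multiple
of~$N$. Let $\mathfrak l$ be a prime ideal above~$\ell$. Then $K/\mathfrak l$ is the
field with $R$ elements, and the image of~$\xi$ generates its multiplicative group.
Thus the isometry~$\xi$ permutes the nontrivial additive characters $\psi$ of
$K/\mathfrak l$ transitively. Each $\psi$ has order~$\ell$ and equals
$e^{2\pi i\langle\cdot,b\rangle}$ for a translation~$b$ of~$T_K$. So all these
translations have the same trace, which we call $h\,\theta(K)$. Put $L:=K^s$ and
$L':=\{v\in L\mid v_1+\dots+v_s\in\mathfrak l\}$. Averaging $\psi(v_1+\dots+v_s)$
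over all $R$ characters $\psi$ gives the formula.
\end{proof}

Next we introduce groups containing many elements whose traces can be changed
without affecting any other element. For $\ell\in\Pi$ choose a finite field
$E_\ell$ whose order $P_\ell$ is a power of~$\ell$ with
$$
P_\ell\equiv1\pmod{N/\ell},\qquad \ell(P_\ell-1)/N\ge2^{k-1}.
$$
Let $\mu_N$ act on~$E_\ell$ through a homomorphism $\mu_N\to E_\ell^\times$ with
kernel~$\mu_\ell$, and put
$$
F_n:=\Bigl(\bigoplus_{\ell\in\Pi}E_\ell^n\Bigr)\rtimes\mu_N\qquad(n\ge1).
$$
Keeping the first $n$ coordinates defines surjections $F_{n'}\to F_n$ for
$n'\ge n$. We call $(u,a)\in F_n$ \emph{$\ell$-special} if $a\in\mu_\ell\setminus\{1\}$
and the first coordinate of $u_\ell\in E_\ell^n$ is nonzero. An element of $F_{n'}$ is
$\ell$-special if and only if its image in~$F_n$ is.

Let $\gamma=(u,a)$ be $\ell$-special. Since $1-a$ is invertible on~$E_q$ for
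$q\ne\ell$, the element $\gamma$ is conjugate to $(u_\ell,a)$ and has order~$\ell$.
An element $(v,c)$ commutes with $(u_\ell,a)$ if and only if $(1-a)v=(1-c)u_\ell$,
that is, if and only if it lies in the group $E_\ell^n\times\mu_\ell$ of
exponent~$\ell$. Since conjugation does not change~$a$, the normalizer of
$\langle\gamma\rangle$ equals its centralizer. In particular:
\begin{equation}
\label{eq:roots}
\text{if a power of $g\in F_n$ equals $\gamma$, then }
\langle g\rangle=\langle\gamma\rangle.
\end{equation}
The set of generators of all conjugates of $\langle\gamma\rangle$ will be called an
\emph{$\ell$-class}. The \emph{weight} of a subset of~$F_n$ is its cardinality
divided by $\#F_n$; it is preserved under taking preimages in~$F_{n'}$. Each
$\ell$-class of~$F_n$ has weight
$$
w_\ell(n):=\frac{\ell-1}{\ell P_\ell^n},
$$
and $F_1$ has $\ell(P_\ell-1)/N\ge2^{k-1}$ of them.

\begin{lemma}
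\label{lem:classes}
Fix $n$, a prime $\ell\in\Pi$, and $S=T_L$ for a $\zeta$-lattice~$L$. For each
$\ell$-class $\cc$ of~$F_n$ let $C_\cc$ be generated by an element of~$\cc$. Choose
an action of $C_\cc$ on~$S$ in which all nontrivial elements have the same
trace~$\beta_\cc$. Then $T:=\prod_\cc\Ind_{C_\cc}^{F_n}S$ satisfies
$$
\theta_\gamma(T)=
\begin{cases}X(\gamma)\,\beta_\cc^{\,P_\ell^n}&\text{if }\gamma\in\cc,\\
X(\gamma)&\text{if $\gamma$ is not $\ell$-special.}\end{cases}
$$
Here $X(\gamma)$ is the theta function of a $\zeta$-lattice, it does not depend on
the chosen actions, and for each $q\in\Pi$ it is the same for all $q$-special
elements. An element $\gamma$ has no fixed point in~$T$ if and only if it lies in
a class $\cc$ for which $C_\cc$ has no fixed point in~$S$.
\end{lemma}

\begin{proof}
We apply \ref{not:traces}(ii). If $\gamma\notin\cc$, then by~\eqref{eq:roots} no
nontrivial power of~$\gamma$ is conjugate into~$C_\cc$. So all cycles of~$\gamma$ on
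$F_n/C_\cc$ have length $\operatorname{ord}\gamma$, and each contributes
$\theta(L)(t\operatorname{ord}\gamma)$. If $\gamma\in\cc$, the number of fixed cosets
is the index $P_\ell^n$ of $C_\cc$ in its normalizer. Each of them contributes
$\beta_\cc$, and each remaining cycle contributes $\theta(L)(\ell t)$. All the
statements follow.
\end{proof}

For $a\in\mu_N$ let $|a|$ denote the number of primes dividing the order of~$a$.

\begin{proposition}
\label{prop:primes}
There are a finite group~$F$, a homomorphism $F\to\mu_N$,
$\gamma\mapsto\bar\gamma$, and effective $F$-tori $T_p$ for $p\in\Pi$, such that:
\begin{itemize}
\item[(i)] Nontrivial stabilizers occur in~$T_p$, and each of them is mapped
isomorphically onto~$\mu_p$.
\item[(ii)] For each $j$, the sum $\sum_{|\bar\gamma|=j}\theta_\gamma(T_p)$ is
independent of~$p$.
\end{itemize}
In particular, the orbifolds $F\backslash T_p$ are mutually isospectral, and $\Z_p$
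is the only nontrivial isotropy group of $F\backslash T_p$.
\end{proposition}

\begin{proof}
The group will be $F=F_{n'}$ for a large~$n'$, and only the traces of special
elements will depend on~$p$. Steps 1--3 solve the problem formally, with
polynomials in variables $x_\ell$ ($\ell\in\Pi$). Step~4 realizes the solution
geometrically.

\smallskip
\emph{Step 1: Parameters.}
For each $\ell\in\Pi$ choose distinct $\ell$-classes $\cc_{\ell,\tau}$ of~$F_1$,
indexed by the subsets $\tau\subset\Pi\setminus\{\ell\}$. Let $\varepsilon:=1/M$, where
$M$ is an integer prime to~$N$ and so large that $27k\varepsilon\le w_\ell(1)$ for
all~$\ell$. Let $R_\ell\ge20k$ be a power of~$\ell$ with
\begin{equation}
\label{eq:R}
R_\ell\equiv1\pmod{M(\ell-1)N/\ell}.
\end{equation}
Put $e:=\prod_\ell P_\ell$ and $Q_\ell:=R_\ell^e$. Now choose $n$ so large that for
each~$\ell$ there is an integer multiple $\eta_\ell$ of $w_\ell(n)$ with
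\begin{equation}
\label{eq:eta}
4\varepsilon\le\eta_\ell Q_\ell\le5\varepsilon.
\end{equation}
Split the preimage of $\cc_{\ell,\tau}$ in~$F_n$ into two unions of $\ell$-classes:
a set $\mm_{\ell,\tau}$ of weight $\eta_\ell(Q_\ell-1)$, and the rest
$\rr_{\ell,\tau}$. The latter has weight at least $22k\varepsilon$.

\smallskip
\emph{Step 2: Polynomials.}
Define
$$
y_\ell:=\frac{1+(R_\ell-1)x_\ell}{R_\ell},\qquad Y_\ell:=y_\ell^{\,e},\qquad
Z_\ell:=y_\ell^{\,e^n},\qquad Y_\tau:=\prod_{q\in\tau}Y_q.
$$
These polynomials have nonnegative coefficients with sum~$1$. For $p\in\Pi$ and
$\tau\subset\Pi\setminus\{p\}$ let
$$
a_{p,\tau}:=\sum_{\ell\in\tau}\eta_\ell Q_\ell-\sum_{\ell\notin\tau\cup\{p\}}\eta_\ell,
$$
so that
\begin{equation}
\label{eq:a}
\sum_\tau a_{p,\tau}Y_\tau
=\sum_{\ell\ne p}\eta_\ell(Q_\ell Y_\ell-1)\prod_{q\ne\ell,p}(1+Y_q).
\end{equation}
Consider the following polynomial in the single variable~$x_p$:
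$$
\rho_{p,\tau}:=a_{p,\tau}(1-Z_p)(1+Y_p)+(-1)^{\#\tau}\varepsilon(1-Y_p).
$$
We claim that
\begin{itemize}
\item[(a)] $\rho_{p,\tau}(1)=0$ and $\rho_{p,\tau}(0)>0$;
\item[(b)] the absolute values of its coefficients have sum at most
$22k\varepsilon$;
\item[(c)] its coefficients lie in $(p-1)\Z[1/p]$.
\end{itemize}
The first part of (a) holds because $y_p(1)=1$. At $x_p=0$ we have
$0<Y_p,Z_p\le\frac13$, so $(1-Z_p)(1+Y_p)$ lies between $\frac23$ and~$\frac43$. Also
$\sum_\ell\eta_\ell\le\varepsilon/4$ by~\eqref{eq:eta}. For $\tau=\emptyset$ this gives
$\rho_{p,\tau}(0)\ge-\frac13\varepsilon+\frac23\varepsilon$. For $\tau\ne\emptyset$ it
gives $\rho_{p,\tau}(0)\ge\frac23\cdot\frac{15}4\varepsilon-\varepsilon$. This proves~(a).
Claim (b) follows from $|a_{p,\tau}|\le5k\varepsilon$.

For (c), we work in the ring $\Z[1/p][x_p]$, where $y_p\equiv1\pmod{R_p-1}$. By
\eqref{eq:R}, the term $\varepsilon(1-Y_p)$ is divisible by $p-1$. If
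$y\equiv1\pmod m$ and the prime $\ell$ divides~$m$, then
$y^\ell\equiv1\pmod{\ell m}$. Since every $\ell\in\Pi\setminus\{p\}$ divides $R_p-1$,
it follows that $1-Z_p$ is divisible by $(R_p-1)\prod_{\ell\ne p}P_\ell^n$, and
hence by $(p-1)\prod_{\ell\ne p}\ell P_\ell^n$. The denominator of $a_{p,\tau}$
divides $\prod_{\ell\ne p}\ell P_\ell^n$. This proves~(c).

\smallskip
\emph{Step 3: The formal solution.}
By (c), we can choose $n'\ge n$ such that all coefficients of all
$\rho_{\ell,\tau}$ are integer multiples of $w_\ell(n')$. Let $F:=F_{n'}$, and
replace $\mm_{\ell,\tau}$, $\rr_{\ell,\tau}$ by their preimages in~$F$. Write
$\rho_{\ell,\tau}=\rho_{\ell,\tau}^+-\rho_{\ell,\tau}^-$ by separating positive and
negative coefficients. By (a), $\rho^+_{\ell,\tau}(1)=\rho^-_{\ell,\tau}(1)$, and by (b)
this number is at most the weight of $\rr_{\ell,\tau}$. Let $c_{\ell,\tau}\ge0$ be the
difference.

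For each $p$ we assign an integer $j_p(\gamma)\ge0$ to every special
element~$\gamma$, constant on classes, in such a way that
\begin{align*}
\frac1{\#F}\sum_{\gamma\in\mm_{\ell,\tau}}x_\ell^{j_p(\gamma)}
&=\eta_\ell(Q_\ell Y_\ell-1),\\
\frac1{\#F}\sum_{\gamma\in\rr_{\ell,\tau}}x_\ell^{j_p(\gamma)}
&=c_{\ell,\tau}x_\ell+
\begin{cases}\rho^-_{\ell,\tau}&\text{if }\ell\ne p,\\
\rho^+_{\ell,\tau}&\text{if }\ell=p,\end{cases}
\end{align*}
and $j_p(\gamma)=1$ for all other special elements. This is possible because the
coefficients of each right hand side are nonnegative integer multiples of
$w_\ell(n')$ whose sum is the weight of the set on the left; note that
$Q_\ell Y_\ell-1=(1+(R_\ell-1)x_\ell)^e-1$. By (a), the only right hand sides with a
nonzero constant term are those containing $\rho^+_{p,\tau}$. Thus
\begin{equation}
\label{eq:zero}
\text{$j_p$ vanishes on some $p$-special elements, and on no others.}
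\end{equation}
For $\ell$-special $\gamma$ put
$$
f_p(\gamma):=x_\ell^{j_p(\gamma)}\cdot
\begin{cases}
Y_\tau Z_p&\text{if $\gamma\in\mm_{\ell,\tau}$ and $\ell\ne p$,}\\
Y_\tau&\text{if $\gamma\in\mm_{\ell,\tau}$ and $\ell=p$, or if $\gamma\in\rr_{\ell,\tau}$,}\\
1&\text{otherwise.}
\end{cases}
$$
We compute $(\#F)\inv\sum f_p(\gamma)$, summed over all special elements. Let
$\Omega$ be the value this sum would have if we omitted the factors $Z_p$ and used
$\rho^-_{\ell,\tau}$ for every~$\ell$. Clearly $\Omega$ is independent of~$p$. The
actual value is
$$
\Omega-(1-Z_p)\sum_{\ell\ne p}\eta_\ell(Q_\ell Y_\ell-1)\prod_{q\ne\ell}(1+Y_q)
+\sum_{\tau\subset\Pi\setminus\{p\}}\rho_{p,\tau}Y_\tau.
$$
By \eqref{eq:a} and the definition of $\rho_{p,\tau}$, we obtain
\begin{equation}
\label{eq:sum}
\frac1{\#F}\sum_{\gamma\text{ special}}f_p(\gamma)
=\Omega+\varepsilon\prod_{q\in\Pi}(1-Y_q),
\end{equation}
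which is independent of~$p$.

\smallskip
\emph{Step 4: The tori.}
Let $K_\ell$ and $h_\ell$ be given by Lemma~\ref{lem:lattice} for $R=R_\ell$. From now
on $x_\ell$ denotes the function $h_\ell^{\,s}$ with $s=P_\ell^{n'}$. The lemma
provides $\zeta$-lattices with $\theta(L_\ell')/\theta(L_\ell)=y_\ell$. We define $T_p$
as the product of the following $F$-tori.

(A) For each~$\ell$, apply Lemma~\ref{lem:classes} in~$F$ to $S=(T_{K_\ell})^J$, where
$J$ bounds all values of all~$j_p$. Let $C_\cc$ act by the translations of
Lemma~\ref{lem:lattice} on $j_p(\cc)$ of the factors, and trivially on the others.
Up to a factor independent of $p$ and~$\cc$, the trace on~$\cc$ is
$x_\ell^{j_p(\cc)}$. The elements of~$\cc$ have fixed points if and only if
$j_p(\cc)=0$.

(B) For $q\ne\ell$, let $S=T_{L_q}\times T_{L_q'}$. A group of order~$\ell$ can act
on~$S$ by the scalars $\mu_\ell$ on the second factor, with trace $\theta(L_q)$, or
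on the first factor, with trace $y_q\theta(L_q)$. We use the first action except
where stated. Apply Lemma~\ref{lem:classes} in~$F_1$, with the second action for
the classes $\cc_{\ell,\tau}$ with $q\in\tau$, and take $e/P_\ell$ copies of the
result. Apply it also in~$F_n$, with the second action for the classes contained in
the sets $\mm_{\ell,\tau}$ if $q=p$, and take $e^n/P_\ell^n$ copies. Pulled back
to~$F$, these linear tori supply the factors $Y_\tau$ and $Z_p$ in $f_p(\gamma)$.

(C) For each subgroup $C\subset F$ of prime order which is not generated by a
special element, take $\Ind_C^FT_{\Z[\zeta]}$, where $C$ acts by nontrivial
translations. The generators of~$C$ have no fixed point in this torus. Special
elements do have one, and their trace is the theta function of a $\zeta$-lattice
depending only on their order.

In the product of the tori in (A)--(C), the trace of a nonspecial element is
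independent of~$p$. The trace of an $\ell$-special element is
$\theta(\Lambda_\ell)f_p(\gamma)$, with a $\zeta$-lattice $\Lambda_\ell$ depending on
neither $p$ nor~$\gamma$. One more factor removes the dependence on~$\ell$:

(D) For each~$\ell$, take $T_{\Lambda_\ell}(\chi_\ell)$, where $\chi_\ell$ is the
projection $F\to\mu_N\to\mu_\ell$.

Now every special element has the trace
$f_p(\gamma)\prod_{\ell}\theta(\Lambda_\ell)$ on~$T_p$. As special elements satisfy
$|\bar\gamma|=1$, statement (ii) follows from~\eqref{eq:sum}.

Finally, suppose that $\gamma\ne1$ has a fixed point in~$T_p$. By (C), its powers of
prime order are special, so $\gamma$ is special by~\eqref{eq:roots}. A special
element has a fixed point if and only if $j_p(\gamma)=0$. By~\eqref{eq:zero}, such
elements exist and are $p$-special. Hence each stabilizer maps injectively
into~$\mu_p$, which proves~(i). Special elements act nontrivially on the factors
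in~(B), so the action is effective.
\end{proof}

Products of the tori $T_p$ have isotropy groups that are in general too large. We
will reduce them with the help of Lemma~\ref{lem:torus}, and the following lemma
allows us to do so without losing isospectrality. Let
$D=\mu_{\ell_1}\times\dots\times\mu_{\ell_n}$ with $\ell_j\in\Pi$, repetitions being
allowed. The \emph{support} of $\alpha\in D$ is $\{j\mid\alpha_j\ne1\}$, and we write
$|\alpha|$ for its size. A linear $D$-torus $T_L$ is \emph{$\zeta$-linear} if $L$ is a
$\zeta$-lattice and $D$ commutes with~$\zeta$. All its traces are then theta
functions of $\zeta$-lattices.

\begin{lemma}
\label{lem:balance}
Every $\zeta$-linear $D$-torus is a factor of a $\zeta$-linear $D$-torus~$W$ for
which $\theta_\alpha(W)$ depends only on~$|\alpha|$.
\end{lemma}

\begin{proof}
Start with the product of the twists of the given torus by all elements of
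$\prod_j\operatorname{Aut}(\mu_{\ell_j})$. The logarithm of the trace of~$\alpha$ is
then a function $g(U)$ of its support~$U$. Put
$$
I(J):=\sum_{U\subset J}(-1)^{\#(J\setminus U)}g(U),\qquad\text{so that}\qquad
g(U)=\sum_{J\subset U}I(J).
$$
We have to arrange that $I(J)$ depends only on $\#J$.

For $J\ne\emptyset$ and a $\zeta$-lattice~$L$ let $W_J(L):=\prod_\chi T_L(\chi)$, where
$\chi$ runs through the characters of~$D$ which are nontrivial on $\mu_{\ell_j}$
exactly for $j\in J$. For this torus $g(U)=d_J(U)\log\theta(L)$, where $d_J(U)$
counts the $\chi$ with $\chi(\alpha)=1$. This number is a product over the
primes~$\ell$. If $\ell$ occurs $s\ge1$ times in~$J$ and $u$ times in $U\cap J$, its
factor is
$$
\frac{(\ell-1)^s+(-1)^u(\ell-1)^{s-u+1}}\ell.
$$
Thus $d_J(U)$ depends only on $U\cap J$, and $W_J(L)$ contributes to $I(J')$ only
for $J'\subset J$. By the binomial theorem its contribution to $I(J)$ is
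$(-1)^{\#J}c_J\log\theta(L)$, where $c_J>0$ is the product of the numbers
$(\ell-1)\ell^{s-1}$.

We now use downward induction on $b=n,\dots,1$. Suppose that $I(J)$ depends only
on $\#J$ for $\#J>b$. For $\#J=b$ write
$(-1)^bI(J)=\log\theta(L_J)-\log\theta(L_J')$ with $\zeta$-lattices $L_J,L_J'$, and
let $c$ be a common multiple of these~$c_J$. Replace the torus by its $c$-th power.
Then, for each $J$ of size~$b$, multiply it by $c/c_J$ copies of
$W_J(L_J'\oplus\bigoplus_{J'}L_{J'})$, where $J'$ runs through the other sets of
size~$b$. Afterwards $(-1)^bI(J)=c\sum_{\#J'=b}\log\theta(L_{J'})$ for all $J$ of
size~$b$. For larger sets, $I$ has only been multiplied by~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of the condition is known~\cite{GR}. It also follows from
\ref{not:traces}(i): a flat $d$-orbifold is the quotient of a flat torus by a
finite group of isometries, and its heat trace differs from
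$\operatorname{vol}\cdot(4\pi t)^{-d/2}$ by $o(1)$ if and only if it has no singular
points. The case that all $m_i=1$ is trivial, so assume that all $m_i\ge2$.

Let $\Pi$ contain all prime divisors of the~$m_i$, and let $F$ and $T_p$ be as in
Proposition~\ref{prop:primes}. For sufficiently large~$\nu$ we can choose, for
each~$i$, prime divisors $p_{i1},\dots,p_{i\nu}$ of~$m_i$ whose product is a multiple
of~$m_i$. Let $D:=\mu_N^\nu$, regarded as a product of $k\nu$ groups of prime order.

Apply Lemma~\ref{lem:torus} to the set of those subgroups of~$D$ which are cyclic
or have order dividing~$m_i$, and call the resulting $D$-torus~$S_i$. We may assume
that its linear part $S_i^0$ is $\zeta$-linear, because the proof of the lemma works
without change with $\Z[\zeta]$ and $\R\otimes\Z[\zeta]$ in place of $\Z$ and~$\R$. By
Lemma~\ref{lem:balance}, $S_1^0\times\dots\times S_r^0$ is a factor of a linear
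$D$-torus~$W$ with $\theta_\alpha(W)=\omega(|\alpha|)$ for certain functions
$\omega(j)$. Let $W_i$ be obtained from~$W$ by replacing the factor $S_i^0$ with~$S_i$.
Every element of~$D$ has a fixed point in~$S_i$. Therefore
$\theta_\alpha(W_i)=\omega(|\alpha|)$ as well.

The group $F^\nu$ acts on~$W_i$ through $F^\nu\to D$, and it acts effectively on
$$
M_i:=T_{p_{i1}}\times\dots\times T_{p_{i\nu}}\times W_i.
$$
Put $\O_i:=F^\nu\backslash M_i$. This is a compact connected flat orbifold.

\emph{Isospectrality:}
The heat trace of~$\O_i$ is
$$
(\#F)^{-\nu}\sum_{j_1,\dots,j_\nu}\omega(j_1+\dots+j_\nu)
\prod_{s=1}^\nu\Bigl(\,\sum_{|\bar\gamma|=j_s}\theta_\gamma(T_{p_{is}})\Bigr).
$$
By Proposition~\ref{prop:primes}(ii) it does not depend on~$i$.

\emph{Isotropy groups:}
Let $H$ be the stabilizer of a point of~$M_i$. By Proposition~\ref{prop:primes}(i),
$H$ maps injectively into the subgroup $\prod_s\mu_{p_{is}}$ of~$D$, and its image has
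a fixed point in~$S_i$. Hence each Sylow subgroup of~$H$ is cyclic or has order
dividing~$m_i$. A nontrivial cyclic one has order $p_{is}$ for some~$s$, which also
divides~$m_i$. So $\#H$ divides~$m_i$. Conversely, some point of $\prod_sT_{p_{is}}$
has a stabilizer isomorphic to $\prod_s\mu_{p_{is}}$. This abelian group has a
subgroup of order~$m_i$, which fixes a point of~$W_i$ and hence a point of~$M_i$.
Thus the maximal isotropy order of~$\O_i$ is~$m_i$.
\end{proof}

\begin{remark}
The dimensions produced by this proof are very large, and we have not tried to
minimize them. They cannot be bounded independently of the~$m_i$, since a flat
orbifold with an isotropy element of prime order~$p$ has dimension at least $p-1$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} prescribes orders; the isotropy groups in its proof are
products of groups of prime order. Theorem~\ref{thm:flatsunada} prescribes groups,
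provided that their element orders agree. We do not know whether arbitrary
nontrivial finite groups can be prescribed for isospectral flat orbifolds. Nor do
our results address whether, outside the flat setting, a singular orbifold can be
isospectral on functions to a manifold.
\end{remark}

\end{document}
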